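\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Remark}[Th]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
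\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\X}{\mathcal{X}^{\mathrm{perf}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}}

\title{Picard Groups of Perfectoid Covers of Arbitrary Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal toric variety over a perfectoid field of residue characteristic $p$, and let $\X$ be Scholze's perfectoid cover. We compute $\Pic(\X)$ without assuming that $X$ is smooth or proper. The canonical map $\Pic(X)[p^{-1}]\to\Pic(\X)$ is split injective with an explicit complement, and it is bijective if and only if $\HH^1(X,\cO_X)=0$. In particular it is bijective for every proper toric variety. We also carry out the computation over any affinoid perfectoid base. The main input is a nonarchimedean analogue of Gubeladze's theorem: vector bundles of every rank on toric affinoids are trivial, whatever the singularities.
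\end{abstract}
\maketitle

\section{Introduction}

Toric varieties supply some of the most explicit examples of perfectoid spaces. Let $K$ be a perfectoid field of residue characteristic $p$, let $\Sigma$ be a fan, and let $X$ be the associated toric variety over $K$. By extracting all $p$-power roots of the characters, Scholze \cite[Section 8]{Scholze} obtains a perfectoid space $\X$, which he uses to prove cases of the weight-monodromy conjecture. Line bundles on $X$ acquire $p$-power roots on $\X$, so there is a canonical homomorphism
\[\iota:\Pic(X)[p^{-1}]\longrightarrow\Pic(\X).\]

Dorfsman-Hopkins \cite{DH} proved that $\iota$ is an isomorphism for projective space, and Dorfsman-Hopkins, Ray and Wear \cite[Theorem 1.1]{DRW} proved it for all smooth complete fans. For a singular complete fan their result is conditional on the vanishing of the Picard groups of the affinoid charts, which they leave open \cite[end of Section 3.1]{DRW}. Heuer \cite[Theorem 1.5]{Heuer} went on to treat perfectoid limits of general smooth formal schemes. Assuming the vanishing of certain cohomology groups in degrees $1$ and $2$, he computes the Picard group with $p$ inverted, and in the proper case he also describes the Picard functor. His theorems likewise assume smoothness.

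Here we determine $\Pic(\X)$ for every fan. Let $M$ be the character lattice and $M^\prim$ its set of primitive vectors. For $m\in M$ put
\[Z_m=\{v\in|\Sigma| : \la m,v\ra<0\},\qquad b(m)=\max\{\#\pi_0(Z_m)-1,\,0\}.\]
For a perfectoid $K$-algebra $R$ with its spectral norm, consider the multiplicative groups
\[\Lambda(R)=\Big\{1+\sum_{a\in\Z[p^{-1}]_{>0}}c_at^a\in R\la t^{1/p^\infty}\ra : |c_a|<1\text{ for all }a\Big\},\qquad
\Lambda_\Sigma(R)=\hsum_{m\in M^\prim}\Lambda(R)^{b(m)}.\]
The completed sum denotes the group of families whose members tend to $1$.

\begin{Th}\label{main}
For every fan $\Sigma$ the map $\iota$ is split injective, and
\[\Pic(\X)\cong\Pic(X)[p^{-1}]\oplus\Lambda_\Sigma(K).\]
The map $\iota$ is an isomorphism if and only if $\HH^1(X,\cO_X)=0$. This holds whenever $|\Sigma|$ is convex, and in particular for every complete fan, smooth or not.
\end{Th}

The main difficulty lies in the singular charts. We settle the question left open in \cite{DRW}, and we do so for bundles of all ranks.

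\begin{Th}\label{free}
Let $K$ be a field complete for a nontrivial nonarchimedean absolute value, and let $\sigma$ be a strongly convex rational polyhedral cone. Every finitely generated projective module over $K\la\sigma^\vee\cap M\ra$ or over $K\la\sigma^\vee\cap M[p^{-1}]\ra$ is free.
\end{Th}

For the uncompleted ring $K[\sigma^\vee\cap M]$ this is Gubeladze's theorem \cite{Gub}. The case of smooth cones goes back to L\"utkebohmert \cite{Lutke} and, at the perfectoid level, to \cite[Theorem 2.19]{DH}. We obtain $\sigma$ from a smooth cone by finitely many hyperplane cuts, and show that vector bundles descend across each cut. The plan of first trivializing along the toric boundary and then changing the cone step by step is modelled on Gubeladze's pyramidal descent. Our descent step is an analytic gluing argument.

Theorem \ref{free} reduces the Picard group to a \v{C}ech computation with units. We factor the units along the rays of $M_\R$, which turns the \v{C}ech complex into a sum of simplicial cochain complexes. No obstruction in degree $2$ arises, and the argument works in families. Write $M_\Sigma$ for the group of those $m\in M$ that vanish on $|\Sigma|$.

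\begin{Th}\label{relative}
Let $S$ be a perfectoid space over the perfectoid field $K$.
\begin{enumerate}
\item If $S=\Spa(R,R^+)$ is affinoid perfectoid and $\Sigma$ is any fan, then
\[\Pic(\X\times_KS)\cong\Pic(S)\oplus\HH^1(S,M_\Sigma[p^{-1}])\oplus\HH^0(S,\Pic(X)[p^{-1}])\oplus\Lambda_\Sigma(R).\]
\item If $S$ is arbitrary and $\Sigma$ is complete, then
\[\Pic(\X\times_KS)\cong\Pic(S)\oplus\HH^0(S,\Pic(X)[p^{-1}]).\]
Thus the Picard functor $S\mapsto\Pic(\X\times_KS)/\Pic(S)$ is represented by the constant group $\Pic(X)[p^{-1}]$.
\end{enumerate}
\end{Th}

Cohomology of adic spaces is always taken in the analytic topology. In Section \ref{consequences} we deduce that in characteristic $0$ the condition $\HH^1(X,\cO_X)=0$ also decides whether $\X$ and its tilt have isomorphic Picard groups.

\section{Toric Varieties and Their Perfectoid Covers}

We fix notation and collect the combinatorial facts we need. General references are \cite{CLS} and \cite[Section 8]{Scholze}. Let $N$ be a lattice with dual $M$. A \emph{cone} is a strongly convex rational polyhedral cone in $N_\R$, and fans are finite and nonempty. For a cone $\sigma$ put
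\[Q_\sigma=\sigma^\vee\cap M,\qquad Q_\sigma^\perf=\sigma^\vee\cap M[p^{-1}],\qquad M_\sigma=\sigma^\perp\cap M.\]

\begin{Def}
Let $R$ be a nonarchimedean Banach $K$-algebra and $Q\subseteq M_\Q$ a submonoid. We write $R\la Q\ra$ for the ring of series $\sum_{m\in Q}r_m\chi^m$ with $r_m\to0$, equipped with the Gauss norm $\|\sum r_m\chi^m\|=\max|r_m|$. Matrices and cochains are given the maximum of the norms of their entries.
\end{Def}

If $L$ is a complete valued field with residue field $\ell$, then $\ell[Q]$ is a domain. Hence the Gauss norm on $L\la Q\ra$ is multiplicative, and $L\la Q\ra$ is a domain.

\begin{Def}
Put $A_\sigma=K\la Q_\sigma\ra$ and
\[\cU_\sigma=\Spa(K\la Q_\sigma\ra,K^\circ\la Q_\sigma\ra).\]
For $K$ perfectoid, define $\cU_\sigma^\perf$ in the same way using $Q_\sigma^\perf$. Faces of $\sigma$ give rational subsets. Gluing over a fan $\Sigma$ produces a quasicompact rigid space $\cX_\Sigma$ and a perfectoid space $\X$, the \emph{perfectoid cover} of $X$.
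\end{Def}

The space $\cX_\Sigma$ is open in the analytification of $X$, and is all of it when $\Sigma$ is complete. The rule $\chi^m\mapsto\chi^{m/p^k}$ defines a map of locally ringed spaces $\pi_k:\X\to X$, and $\iota$ sends $\cM^{1/p^k}$ to $\pi_k^*\cM$. On a rigid or perfectoid affinoid we identify vector bundles with finitely generated projective modules \cite[Theorem 8.2.22]{KL}.

Let $\sigma_1,\dots,\sigma_l$ be the maximal cones of $\Sigma$. Let $\Delta$ be the simplex whose faces are the nonempty subsets $J\subseteq\{1,\dots,l\}$, and put $\sigma_J=\bigcap_{j\in J}\sigma_j$. We write $M^\bullet$ for the \v{C}ech complex with terms $M^i=\prod_{|J|=i+1}M_{\sigma_J}$. For $m\in M$, the faces $J$ with $m\notin\sigma_J^\vee$ form a subcomplex $\Delta_m\subseteq\Delta$. The following lemma is standard; compare \cite[Sections 4.2 and 9.1]{CLS}.

\begin{Lemma}\label{combinatorics}
Let $G$ be an abelian group and $m\in M$.
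\begin{enumerate}
\item $\HH^0(M^\bullet)=M_\Sigma$ and $\HH^1(M^\bullet)=\Pic(X)$.
\item $\HH^1(\Delta,\Delta_m;G)\cong G^{b(m)}$. If $Z_m\neq\emptyset$, then $\HH^0(\Delta,\Delta_m;G)=0$.
\item $\HH^1(X,\cO_X)=0$ if and only if $b$ vanishes on $M^\prim$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The first equality is clear. The ring $K[Q_\sigma]$ has trivial Picard group \cite{Gub} and unit group $K^*\times M_\sigma$. So $\Pic(X)=\HH^1(\Delta;K^*)\oplus\HH^1(M^\bullet)=\HH^1(M^\bullet)$.

(2) The complex $\Delta_m$ is the nerve of the finite cover of $Z_m$ by the relatively closed convex sets $\sigma_i\cap Z_m$. Hence $\pi_0(\Delta_m)=\pi_0(Z_m)$. Since $\Delta$ is contractible, the relative groups $\HH^0$ and $\HH^1$ are the kernel and cokernel of the diagonal map $G\to G^{\pi_0(Z_m)}$.

(3) The part of degree $m$ in the \v{C}ech complex of $\cO_X$ is the relative cochain complex $C^\bullet(\Delta,\Delta_m;K)$. So $\HH^1(X,\cO_X)\cong\bigoplus_{m\in M}K^{b(m)}$. Finally, $b(0)=0$ and $b(jm)=b(m)$ for $j>0$.
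\end{proof}

\section{Triviality of Vector Bundles on Toric Affinoids}

In this section $K$ is any field complete for a nontrivial nonarchimedean absolute value. We prove the following statement by induction on $d$.
\begin{itemize}
\item[$(T_d)$] For every lattice $N$ and every cone $\sigma\subseteq N_\R$ of dimension $d$, all vector bundles on $\cU_\sigma$ are trivial.
\end{itemize}

\subsection{Smooth Cones}
The results of this subsection are not new. We include proofs, by L\"utkebohmert's method of extending bundles to a projective line, so as to have exactly the statements that the induction needs.

\begin{Lemma}\label{horrocks}
Let $B$ be a $K$-affinoid algebra and $\cE$ a vector bundle on the analytic projective line over $B$, with coordinate $x$. Then the restriction of $\cE$ to $\{|x|\le1\}$ is extended from a finitely generated projective $B$-module.
\end{Lemma}
\begin{proof}
By GAGA over an affinoid base \cite{Kopf}, $\cE$ is the analytification of a vector bundle on the scheme $\bP^1_B$. By the theorem of Horrocks and Quillen \cite{Horrocks,Quillen}, a finitely generated projective $B[x]$-module that extends to a vector bundle on $\bP^1_B$ is extended from $B$.
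\end{proof}

\begin{Lemma}\label{torus}
$(T_0)$ holds.
\end{Lemma}
\begin{proof}
We induct on the rank of $M$, the case of rank $0$ being trivial. Let $P$ be a finitely generated projective module over the domain $A=K\la M\ra$. Choose $f\in A$ with $\|f\|=1$ such that $P[1/f]$ is free. Only finitely many exponents occur in $f$ with a coefficient of absolute value $1$. Choose a primitive $v\in N$ taking distinct values on them, and a pseudouniformizer $\varpi\in K^\circ$ dividing all the other coefficients. Then $A=B\la x^{\pm1}\ra$, where $B=K\la v^\perp\cap M\ra$ and $x=\chi^{m}$ for some $m$ with $\la m,v\ra=1$.

Modulo $\varpi$, the element $f$ is a nonzero Laurent polynomial in $x$ whose nonzero coefficients are units of $B^\circ/\varpi$. So finitely many powers $1,x,\dots,x^n$ generate $A^\circ/(f,\varpi)$ over $B^\circ$, and successive approximation gives $A^\circ=fA^\circ+\sum_{i=0}^nB^\circ x^i$. Hence $F(x+x^{-1})\in fA^\circ$ for some monic polynomial $F$ over $B^\circ$ of degree $e\geq1$. The polynomial $g=x^eF(x+x^{-1})\in B^\circ[x]$ is monic with constant term $1$, and $P[1/g]$ is free.

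The zero locus $Z$ of $g$ is closed in the analytic projective line over $B$ and is contained in $\{|x|=1\}$. We can therefore glue $P$ to the trivial bundle on the complement of $Z$. By Lemma \ref{horrocks}, $P$ is extended from $B$, so it is free by induction.
\end{proof}

\begin{Lemma}\label{smooth}
Let $d\ge1$ and assume $(T_{d-1})$. If $\sigma$ is a smooth cone of dimension $d$, then all vector bundles on $\cU_\sigma$ are trivial.
\end{Lemma}
\begin{proof}
We have $A_\sigma=B\la x\ra$, where both $B$ and $B\la x^{\pm1}\ra$ are the algebras of cones of dimension $d-1$. A bundle on $\cU_\sigma$ is thus trivial on $\{|x|=1\}$, and can be glued to the trivial bundle on $\{|x|\geq1\}$. By Lemma \ref{horrocks} it is extended from $B$, hence trivial.
\end{proof}

\subsection{The Toric Boundary}
Let $\sigma$ be a cone of dimension $d\geq1$, with primitive ray generators $v_1,\dots,v_k$. For $n\geq1$ let $I_\sigma^{(n)}\subseteq A_\sigma$ be the ideal of series supported on
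\[\{m\in M:\la m,v_i\ra\ge n\text{ for all }i\}.\]
The ideal $I_\sigma=I_\sigma^{(1)}$ defines the toric boundary. Its exponents are the $m$ that are positive on $\sigma\setminus\{0\}$. If $\chi^u\in I_\sigma$, then
\begin{equation}\label{filtration}
I_\sigma^{(n)}I_\sigma^{(n')}\subseteq I_\sigma^{(n+n')},\qquad I_\sigma^{(n)}\subseteq\chi^uA_\sigma\quad\text{for }n\ge\max_i\la u,v_i\ra.
\end{equation}

\begin{Lemma}\label{boundary}
Let $\sigma$ be as above.
\begin{enumerate}
\item If $g\in\Mat_r(A_\sigma)$ is invertible modulo $I_\sigma$, there is $h\in\GL_r(A_\sigma)$ with $hg\equiv1\bmod I_\sigma$.
\item Assume $(T_{d-1})$. If $P$ is a finitely generated projective $A_\sigma$-module, then $P/I_\sigma P$ is free over $A_\sigma/I_\sigma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $e_i$ be the continuous $K$-algebra endomorphism of $A_\sigma$ that fixes $\chi^m$ when $\la m,v_i\ra=0$ and kills it otherwise. The $e_i$ are commuting idempotent operators, and $I_\sigma=\bigcap_i\ker e_i$. The ring $e_i(A_\sigma)$ is the algebra of the image of $\sigma$ in $(N/\Z v_i)_\R$, which is a cone of dimension $d-1$.

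For a square matrix $g$ with $e_i(g)$ invertible, put $\kappa_i(g)=e_i(g)^{-1}g$. Then $e_i(\kappa_i(g))=1$, and $\kappa_i$ commutes with every $e_j$. In particular $\kappa_i$ preserves each of the conditions $e_j(g)=1$ and $e_j(g)=g$.

(1) Since $e_i$ kills $I_\sigma$, the matrix $e_i(g)$ is invertible, and $\kappa_i(g)$ is again invertible modulo $I_\sigma$. So $\kappa_k\cdots\kappa_1(g)$ is defined. It has the form $hg$ with $h$ invertible, and every $e_i$ sends it to $1$.

(2) Let $P$ have rank $r$ and be the image of an idempotent $\varepsilon\in\Mat_n(A_\sigma)$. Put $\varepsilon_0=\operatorname{diag}(1_r,0_{n-r})$. Suppose that $e_i(\varepsilon)=\varepsilon_0$ for all $i<j$. By $(T_{d-1})$, the image and kernel of $e_j(\varepsilon)$ are free over $e_j(A_\sigma)$. So there is $g\in\GL_n(A_\sigma)$ with
\begin{equation}\label{conjugate}
e_j(g)=g,\qquad g\,e_j(\varepsilon)=\varepsilon_0\,g.
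\end{equation}
For $i<j$, applying $e_i$ to the second equation shows that $e_i(g)$ commutes with $\varepsilon_0$. Hence $\kappa_i(g)$ also satisfies \eqref{conjugate}. After replacing $g$ by $\kappa_{j-1}\cdots\kappa_1(g)$, we have in addition $e_i(g)=1$ for $i<j$. Then $e_i(g\varepsilon g^{-1})=\varepsilon_0$ for all $i\le j$. By induction on $j$, some conjugate of $\varepsilon$ is congruent to $\varepsilon_0$ modulo $I_\sigma$.
\end{proof}

\subsection{Descent Across a Hyperplane Cut}
Let $\delta$ be a cone of dimension $d$, and suppose that $w\in M$ takes both positive and negative values on $\delta$. This forces $d\geq2$. Put
\[\sigma_+=\delta\cap\{w\ge0\},\qquad\sigma_-=\delta\cap\{w\le0\},\qquad\tau=\delta\cap w^\perp.\]
Then $\tau$ is a common face of $\sigma_+$ and $\sigma_-$, of dimension $d-1$. We abbreviate the subscripts $\sigma_\pm$ to $\pm$. Note that $A_\pm\subseteq A_\tau$ and $I_\pm\subseteq I_\tau$.

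\begin{Lemma}\label{splitting}
Every $h\in A_\tau$ can be written as $h_++h_-$ with $h_\pm\in A_\pm$ by distributing its terms between the two summands. If $h\in I_\tau$, this can be done with $h_\pm\in I_\pm$.
\end{Lemma}
\begin{proof}
Any segment from a point $v_+\in\sigma_+$ to a point $v_-\in\sigma_-$ meets $\tau$. So if $m\in M$ is negative somewhere on $\sigma_+$ and somewhere on $\sigma_-$, it is negative somewhere on $\tau$. This gives $Q_\tau=Q_+\cup Q_-$.

If $v_+$ and $v_-$ are nonzero, the segment avoids $0$, because $\delta$ is strongly convex. So an $m$ that is positive on $\tau\setminus\{0\}$ is positive on $\sigma_+\setminus\{0\}$ or on $\sigma_-\setminus\{0\}$.
\end{proof}

\begin{Prop}\label{descent}
Assume $(T_{d-1})$. Every vector bundle on $\cU_+$ is the pullback of a vector bundle on $\cU_\delta$.
\end{Prop}
\begin{proof}
Let $\cY$ be obtained by gluing $\cU_+$ and $\cU_-$ along $\cU_\tau$, and let $\theta:\cY\to\cU_\delta$ be the natural map. Choose $u\in M$ positive on $\delta\setminus\{0\}$ and put $f=\chi^u$. Let $P$ be a projective $A_+$-module of rank $r$. We extend $P$ to a bundle on $\cY$ that is trivial where $|f|$ is small, and then show that $\theta$ is an isomorphism elsewhere.

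\smallskip\noindent\emph{Step 1: the extension.}
By Lemma \ref{boundary}(2) there is a map $\alpha:A_+^r\to P$ that is bijective modulo $I_+$. By $(T_{d-1})$ there is an isomorphism $\beta:P\otimes_{A_+}A_\tau\to A_\tau^r$. The matrix $g=\beta\alpha\in\Mat_r(A_\tau)$ is invertible modulo $I_\tau$. By Lemma \ref{boundary}(1) we may change $\beta$ so that $g\equiv1\bmod I_\tau$. Let $\cE$ be the bundle on $\cY$ obtained by gluing $P$ to $A_-^r$ by means of this $\beta$.

\smallskip\noindent\emph{Step 2: triviality near the boundary.}
If a matrix $h$ has entries in $I_\tau^{(n)}$, Lemma \ref{splitting} gives $h=h_++h_-$, where $h_\pm$ has entries in $I_\pm\cap I_\tau^{(n)}$. Then
\[(1-h_-)(1+h)(1-h_+)\equiv1\mod I_\tau^{(2n)}.\]
Starting with $g$ and repeating this finitely many times, we obtain from \eqref{filtration} matrices $a_\pm\in1+\Mat_r(I_\pm)$ and $z\in\Mat_r(A_\tau)$ such that
\[a_-\,g\,a_+=1+fz.\]
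The maps $\alpha a_+:A_+^r\to P$ and $a_-:A_-^r\to A_-^r$ are surjective modulo $I_+$ and $I_-$ respectively. Their cokernels $D_\pm$ satisfy $D_\pm=I_\pm D_\pm$, and hence $D_\pm=fD_\pm$ by \eqref{filtration}. By Nakayama's lemma, $D_\pm$ is killed by $1+fy_\pm$ for some $y_\pm\in A_\pm$.

Choose $c\in K^*$ so small that $cz$, $cy_+$ and $cy_-$ have norm less than $1$. For $\gamma\in\{\delta,\sigma_+,\sigma_-,\tau\}$, cover $\cU_\gamma$ by the rational subsets
\[W_\gamma=\{|f|\le|c|\},\qquad V_\gamma=\{|f|\ge|c|\}.\]
On $W_\pm$ the function $1+fy_\pm$ is invertible. So $\alpha a_+$ is surjective on $W_+$ and $a_-$ is surjective on $W_-$. As they are maps between bundles of rank $r$, they are isomorphisms there.

We now use the iteration from the nonarchimedean Cartan lemma (cf.\ \cite{Kiehl}). Let $T$ be a variable. If $H\in\Mat_r(A_\tau\la T\ra)$ has norm $\eta<1$, Lemma \ref{splitting} gives $H=H_++H_-$ with $H_\pm\in\Mat_r(A_\pm\la T\ra)$ of norm at most $\eta$. Then
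\[\|(1-H_-)(1+H)(1-H_+)-1\|\le\eta^2.\]
Iterate this, starting from $H=cTz$. The products of the left and right factors converge to matrices $a'_\pm\in\GL_r(A_\pm\la T\ra)$ with $a'_-(1+cTz)a'_+=1$. Substituting $T=f/c$, we obtain invertible matrices $a'_\pm$ on $W_\pm$ such that
\[a'_-a_-\,\beta\,\alpha a_+a'_+=1\quad\text{on }W_\tau.\]
Thus the frame $\alpha a_+a'_+$ on $W_+$ and the frame $(a'_-a_-)^{-1}$ on $W_-$ correspond under $\beta$. They trivialize $\cE$ on $W_+\cup W_-=\theta^{-1}(W_\delta)$.

\smallskip\noindent\emph{Step 3: $\theta$ is an isomorphism over $V_\delta$.}
For each of the four cones $\gamma$ we have $M=Q_\gamma+\Z u$. So for a complete affinoid $(K,K^\circ)$-algebra $(B,B^+)$, a map $\Spa(B,B^+)\to V_\gamma$ amounts to a homomorphism $\phi:M\to B^*$ with
\[\phi(Q_\gamma)\subseteq B^+\qquad\text{and}\qquad c\,\phi(u)^{-1}\in B^+.\]
Since $\sigma_\pm^\vee=\delta^\vee+\R_{\ge0}(\pm w)$, every element of $Q_\pm$ has a positive multiple in $Q_\delta+\Z_{\ge0}(\pm w)$. As $B^+$ is integrally closed in $B$, we have $\phi(Q_\pm)\subseteq B^+$ if and only if $\phi(Q_\delta)\subseteq B^+$ and $\phi(\pm w)\in B^+$. Recall also that $Q_\tau=Q_+\cup Q_-$. Therefore $\theta$ identifies $V_+$, $V_-$ and $V_\tau$ with the rational subsets of $V_\delta$ given by $|\chi^w|\le1$, $|\chi^w|\ge1$ and $|\chi^w|=1$. The first two cover $V_\delta$ and intersect in the third. Hence $\theta^{-1}(V_\delta)\to V_\delta$ is an isomorphism.

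\smallskip\noindent\emph{Step 4: descent.}
By Step 3, the restriction of $\cE$ to $\theta^{-1}(V_\delta)$ may be viewed as a bundle on $V_\delta$. The frame of Step 2 trivializes it on $V_\delta\cap W_\delta$. Using this frame, glue it to the trivial bundle on $W_\delta$. The result is a bundle $\cF$ on $\cU_\delta$ with $\theta^*\cF\cong\cE$. In particular $\cF$ pulls back to $P$ on $\cU_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Lemma \ref{torus} gives $(T_0)$. Assume $(T_{d-1})$, and let $\sigma$ have dimension $d\geq1$. Let $N'$ be the intersection of $N$ with the span of $\sigma$. Choose a primitive vector $m_1$ in the dual of $N'$ that is positive on $\sigma\setminus\{0\}$, and complete it to a basis $m_1,\dots,m_d$. After adding large multiples of $m_1$ to the other basis vectors, all the $m_i$ are nonnegative on $\sigma$. The dual basis then spans a smooth cone $\delta_0\supseteq\sigma$ of dimension $d$.

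Let $w_1,\dots,w_n$ generate $Q_\sigma$, and put $\delta_j=\delta_{j-1}\cap\{w_j\ge0\}$, so that $\delta_n=\sigma$. Suppose $\delta_j\neq\delta_{j-1}$. Then $w_j$ takes a negative value on $\delta_{j-1}$. It is therefore nonzero on $N'$, and so it takes a positive value on $\sigma\subseteq\delta_{j-1}$. Thus Proposition \ref{descent} applies at each nontrivial step, and every bundle on $\cU_\sigma$ is pulled back from $\cU_{\delta_0}$. It is trivial by Lemma \ref{smooth}. This proves $(T_d)$.

The passage to $K\la Q_\sigma^\perf\ra$ is a standard approximation. The complete subrings $K\la p^{-j}Q_\sigma\ra\cong A_\sigma$ have dense union. Given an idempotent matrix $\varepsilon$ over $K\la Q_\sigma^\perf\ra$, take a matrix $a$ close to $\varepsilon$ with entries in one of these subrings. The iteration $a\mapsto3a^2-2a^3$ converges to an idempotent $\varepsilon'$ over that subring, and $\varepsilon'\to\varepsilon$ as $a\to\varepsilon$. For $a$ close enough, the matrix $\varepsilon\varepsilon'+(1-\varepsilon)(1-\varepsilon')$ is invertible, and it conjugates $\varepsilon'$ to $\varepsilon$. The image of $\varepsilon'$ is free, hence so is the image of $\varepsilon$.
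\end{proof}

\section{Comparison Isomorphisms}

From now on $K$ is perfectoid, $\Sigma$ is any fan, and $S$ is a perfectoid space over $K$. Let
\[q:\X\times_KS\to S,\qquad q_\sigma:\cU_\sigma^\perf\times_KS\to S\]
be the projections. If $V\subseteq S$ is an affinoid perfectoid open, then $q_\sigma^{-1}(V)$ is affinoid perfectoid with ring $\cO(V)\la Q_\sigma^\perf\ra$. We give $\cO(V)$ its spectral norm.

For a series $g$, let $g(\mathbf 1)$ be the sum of its coefficients, that is, its value at the identity of the torus. Define a subsheaf $\cG_\sigma\subseteq q_{\sigma*}\cO^*$ of normalized principal units by
\[\cG_\sigma(V)=\{g\in\cO(V)\la Q_\sigma^\perf\ra:\|g-1\|<1,\ g(\mathbf 1)=1\}.\]
These conditions are local, because $V$ is quasicompact and the spectral norm can be computed on a finite rational cover. Let $\cC^\bullet$ and $\cG^\bullet$ be the \v{C}ech complexes of sheaves on $S$ with terms
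\[\cC^i=\prod_{|J|=i+1}q_{\sigma_J*}\cO^*,\qquad\cG^i=\prod_{|J|=i+1}\cG_{\sigma_J}.\]
The computation has three steps.
\begin{itemize}
\item\textbf{Localization Step.} In Section \ref{localization} we show that $\cC^\bullet$ computes the Picard group, and we split it into constants, monomials and principal units.
\item\textbf{Monomial Step.} In Section \ref{monomials} we identify the contribution of the monomials.
\item\textbf{Factorization Step.} In Section \ref{principal} we compute the contribution of the principal units.
\end{itemize}
The separation of monomials from principal units also underlies \cite[Section 4]{DRW}. Writing $\bH$ for hypercohomology, the first two steps give
\begin{align}
\Pic(\X\times_KS)&\cong\bH^1(S,\cC^\bullet)\label{iso1}\\
&\cong\Pic(S)\oplus\bH^1(S,M^\bullet[p^{-1}])\oplus\bH^1(S,\cG^\bullet)\label{iso2}\\
&\cong\Pic(S)\oplus\HH^1(S,M_\Sigma[p^{-1}])\oplus\HH^0(S,\Pic(X)[p^{-1}])\oplus\bH^1(S,\cG^\bullet),\label{iso3}
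\end{align}
and the third evaluates the last summand.

\subsection{Localization on the Base}\label{localization}
Fix $\sigma\in\Sigma$ and write $Q=Q_\sigma^\perf$. For $s\in S$, let $K(s)$ be the completed residue field, with the real absolute value extending that of $K$. The image of $\cO_{S,s}$ is dense in $K(s)$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $s\in V$ and $h\in\cO(V)\la Q\ra$ satisfies $\|h(s)\|<1$, then $\|h\|<1$ on some rational neighborhood of $s$.
\end{itemize}
Indeed, $|K^*|$ is dense in $\R_{>0}$, so there is $c\in K$ with $\|h(s)\|<|c|<1$. Only finitely many coefficients $a$ of $h$ have norm greater than $|c|$, and the conditions $|a|\le|c|$ for these coefficients define the required neighborhood.

\begin{Lemma}\label{localTrivial}
Every vector bundle on $\cU_\sigma^\perf\times_KS$ is trivial locally on $S$. In particular $R^1q_{\sigma*}\cO^*=0$.
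\end{Lemma}
\begin{proof}
Near a point $s$, the bundle is the image $P$ of an idempotent matrix $\varepsilon$ over $\cO(V)\la Q\ra$. By Theorem \ref{free} over $K(s)$, there are rectangular matrices $a_0,b_0$ over $K(s)\la Q\ra$ with $a_0b_0=1_r$ and $b_0a_0=\varepsilon(s)$. After shrinking $V$, approximate them by matrices $a,b$ over $\cO(V)\la Q\ra$. Replacing these by $a\varepsilon$ and $\varepsilon b$, we may assume that $a=a\varepsilon$ and $b=\varepsilon b$. If the approximation is close enough, $ab-1_r$ and $ba-\varepsilon$ have norm less than $1$ at $s$. By $(*)$ the same holds on a neighborhood of $s$. There $ab$ is invertible and $ba$ is an automorphism of $P$, so $P$ is free.
\end{proof}

The complex $Rq_*\cO^*$ is the total complex of the \v{C}ech diagram formed by the $Rq_{\sigma_J*}\cO^*$. By Lemma \ref{localTrivial}, the cone of the natural map $\cC^\bullet\to Rq_*\cO^*$ has cohomology sheaves only in degrees $\geq2$. So $\bH^0$ and $\bH^1$ of this cone vanish, which proves \eqref{iso1}.

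\begin{Lemma}\label{units}
The map $(\lambda,m,g)\mapsto\lambda\chi^mg$ is an isomorphism of sheaves
\[\cO_S^*\times M_\sigma[p^{-1}]\times\cG_\sigma\longrightarrow q_{\sigma*}\cO^*,\]
where the middle factor is a constant sheaf. It is compatible with restriction to faces.
\end{Lemma}
\begin{proof}
The compatibility is clear. From $\lambda\chi^mg$ we recover $\lambda$ as the value at $\mathbf 1$, and we recover $m$ at each point of $S$ as the exponent of the unique largest term. This proves injectivity.

Let $h$ be a unit of $\cO(V)\la Q\ra$ and let $s\in V$. The Gauss norm over $K(s)$ is multiplicative. So $h(s)$, scaled to have norm $1$, reduces to a unit in the monoid algebra of $Q$ over the residue field of $K(s)$. Since $M_\Q$ can be totally ordered, this unit is a monomial, and its exponent $m$ lies in $Q\cap(-Q)=M_\sigma[p^{-1}]$. Let $\lambda$ be the coefficient of $\chi^m$ in $h$. It is invertible near $s$, and $g=\lambda^{-1}\chi^{-m}h$ satisfies $\|g(s)-1\|<1$. By $(*)$ we have $\|g-1\|<1$ near $s$. Then $h$ is the image of $(\lambda g(\mathbf 1),m,g/g(\mathbf 1))$.
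\end{proof}

Thus $\cC^\bullet=C^\bullet(\Delta;\cO_S^*)\oplus M^\bullet[p^{-1}]\oplus\cG^\bullet$. The first summand is a resolution of $\cO_S^*$, because $\Delta$ is a simplex. This proves \eqref{iso2}.

\subsection{Monomials}\label{monomials}
By Lemma \ref{combinatorics}(1), the hypercohomology spectral sequence gives an exact sequence
\[0\to\HH^1(S,M_\Sigma[p^{-1}])\to\bH^1(S,M^\bullet[p^{-1}])\to\HH^0(S,\Pic(X)[p^{-1}]).\]
The last map has a canonical section. A locally constant function $S\to\Pic(X)[p^{-1}]$ partitions $S$ into open sets $S'$ on which it is constant, and on each of these we apply the natural homomorphism $\HH^1(M^\bullet[p^{-1}])\to\bH^1(S',M^\bullet[p^{-1}])$. This proves \eqref{iso3}.

\begin{Remark}\label{canonical}
The section sends the class of a cocycle $(m_{ij}/p^k)$ to the line bundle with transition functions $\chi^{m_{ij}/p^k}$. For $S=\Spa(K,K^\circ)$ it is therefore the map $\iota$.
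\end{Remark}

\subsection{Principal Units}\label{principal}
We first show that $\cG_\sigma$ has no $\HH^1$ on affinoids. The passage from additive to multiplicative vanishing by successive approximation is familiar; compare \cite[Section 2]{KST} and \cite[Section 2]{Heuer}.

\begin{Lemma}\label{acyclic}
If $S$ is affinoid perfectoid, then $\HH^1(S,\cG_\sigma)=0$.
\end{Lemma}
\begin{proof}
Represent a class by a cocycle $g=(g_{ij})$ on a finite rational cover of $S$. Choose $\eta<1$ with $\|g-1\|\le\eta$, and $C>1$ with $C^2\eta<1$.

On an affinoid perfectoid space the higher cohomology of $\cO^+$ is killed by the maximal ideal of $K^\circ$ \cite[Theorem 6.3]{Scholze}. Hence so is the higher \v{C}ech cohomology of $\cO^+$ for our cover. By scaling, it follows that every additive cocycle $z$ of positive degree with values in $\cO$ has the form $\partial y$ with $\|y\|\le C\|z\|$. Working one coefficient at a time, we get the same statement for cocycles with values in $\cO\la Q_\sigma^\perf\ra$.

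Put $h=g-1$. The cocycle condition gives $(\partial h)_{ijk}=-h_{ij}h_{jk}$, so $\|\partial h\|\le\eta^2$. Thus $\partial h=\partial h'$ for some $h'$ with $\|h'\|\le C\eta^2\le\eta$, and then $h-h'=\partial y$ with $\|y\|\le C\eta<1$. The multiplicative cocycle
\[g'_{ij}=g_{ij}(1+y_i)(1+y_j)^{-1}\]
satisfies $\|g'-1\|\le C^2\eta^2$. Repeat with the same $C$ and with $C^2\eta^2$ in place of $\eta$. The quantity $C^2\eta$ is squared at each step, so the products of the factors $1+y_i$ converge. Their limits $u_i$ satisfy $\|u_i-1\|<1$ and $g_{ij}=u_j/u_i$. Since $g_{ij}(\mathbf 1)=1$, we may replace $u_i$ by $u_i/u_i(\mathbf 1)$, which is a section of $\cG_\sigma$.
\end{proof}

The next lemma is a multiplicative substitute for the grading by $M$. It resembles the product expansion of a power series that defines big Witt vectors.

\begin{Lemma}\label{rays}
Let $V=\Spa(R,R^+)\subseteq S$ be affinoid perfectoid. The map
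\[\hsum_{m\in M^\prim\cap\sigma^\vee}\Lambda(R)\longrightarrow\cG_\sigma(V),\qquad(\lambda_m)\longmapsto\prod_m\frac{\lambda_m(\chi^m)}{\lambda_m(1)},\]
is a group isomorphism, compatible with restriction to faces. Here $\lambda_m(\chi^m)$ is obtained by substituting $\chi^{am}$ for $t^a$.
\end{Lemma}
\begin{proof}
The product converges, and the map is clearly a homomorphism compatible with faces. Every nonzero element of $Q_\sigma^\perf$ is uniquely of the form $am$ with $a\in\Z[p^{-1}]_{>0}$ and $m\in M^\prim\cap\sigma^\vee$. So every $h\in R\la Q_\sigma^\perf\ra$ is uniquely a convergent sum $h_0+\sum_mh_m$, where $h_0\in R$ and $h_m$ is supported on the positive multiples of $m$. For $\|h\|<1$ put
\[\Phi(h)=(1+h_0)\prod_m(1+h_m),\qquad\Psi(h)=\Phi(h)-1-h.\]
Then $\Psi(h)$ is a convergent sum of products of at least two components of $h$. Hence $\Psi(0)=0$, and on the closed ball of radius $\eta<1$ we have
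\[\|\Psi(h)-\Psi(h')\|\le\eta\|h-h'\|.\]
If $\|g-1\|\le\eta$, the map $h\mapsto g-1-\Psi(h)$ is thus a contraction of that ball. Its unique fixed point is the unique solution of $\Phi(h)=g$ in the ball. As $\eta$ may be taken arbitrarily close to $1$, every $g$ with $\|g-1\|<1$ has a unique expression
\[g=\lambda_0\prod_m\lambda_m(\chi^m),\qquad\lambda_0\in R,\quad|\lambda_0-1|<1,\quad\lambda_m\in\Lambda(R),\quad\lambda_m\to1.\]
The condition $g(\mathbf 1)=1$ says exactly that $\lambda_0=\prod_m\lambda_m(1)^{-1}$.
\end{proof}

\begin{Prop}\label{principalPart}
If $S=\Spa(R,R^+)$ is affinoid perfectoid, then $\bH^1(S,\cG^\bullet)\cong\Lambda_\Sigma(R)$. If $S$ is arbitrary and $\Sigma$ is complete, then $\bH^1(S,\cG^\bullet)=0$.
\end{Prop}
\begin{proof}
Let $V=\Spa(R,R^+)\subseteq S$ be affinoid perfectoid. For each of the finitely many subcomplexes $D\subseteq\Delta$, let $G_D$ be the completed sum of copies of $\Lambda(R)$ indexed by the $m\in M^\prim$ with $\Delta_m=D$. Lemma \ref{rays} identifies $\cG_{\sigma_J}(V)$ with the sum of those $G_D$ for which $J\notin D$, and the restriction maps with the evident inclusions. Therefore
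\[\cG^\bullet(V)\cong\bigoplus_DC^\bullet(\Delta,D;G_D).\]
By Lemma \ref{combinatorics}(2), $\HH^1(\cG^\bullet(V))\cong\Lambda_\Sigma(R)$.

If $S=V$, then $\HH^1(S,\cG^0)=0$ by Lemma \ref{acyclic}. The spectral sequence $\HH^j(S,\cG^i)\Rightarrow\bH^{i+j}(S,\cG^\bullet)$ then gives $\bH^1(S,\cG^\bullet)=\HH^1(\cG^\bullet(S))$, which proves the first claim.

If $\Sigma$ is complete, then $Z_m$ is an open half-space for every $m\neq0$, so it is nonempty and connected. By Lemma \ref{combinatorics}(2), $\cG^\bullet(V)$ is exact in degrees $0$ and $1$ for every affinoid perfectoid $V$. So the cohomology sheaves of $\cG^\bullet$ vanish in these degrees, and $\bH^1(S,\cG^\bullet)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Combine \eqref{iso3} with Proposition \ref{principalPart}. For part (2), note that $M_\Sigma=0$ when $\Sigma$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
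Apply Theorem \ref{relative}(1) to the one-point space $\Spa(K,K^\circ)$. This gives the decomposition, and by Remark \ref{canonical} the inclusion of the first summand is $\iota$. Since $\Lambda(K)$ is nontrivial, $\iota$ is surjective if and only if $b$ vanishes on $M^\prim$. By Lemma \ref{combinatorics}(3) this is equivalent to $\HH^1(X,\cO_X)=0$. If $|\Sigma|$ is convex, every $Z_m$ is convex, so $b(m)=0$.
\end{proof}

\section{Examples and Consequences}\label{consequences}

\begin{Ex}
We illustrate Theorem \ref{main} with three kinds of fans.
\begin{enumerate}
\item For a weighted projective space of positive dimension, $\Pic(\X)\cong\Z[p^{-1}]$. The weights may be divisible by $p$.
\item Let $X=\mathbb{A}^2\setminus\{0\}$. The support of the fan is the union of the two coordinate rays. So $b(m)=1$ when both coordinates of $m$ are negative, and $b(m)=0$ otherwise. Although $\Pic(X)=0$, the group $\Pic(\X)$ is a completed sum of infinitely many copies of $\Lambda(K)$. For instance, the transition function $1+\varpi/(xy)$ defines a nontrivial line bundle whenever $\varpi\in K$ and $0<|\varpi|<1$.
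\item Let $X=\mathbb{A}^3\setminus\{0\}$. Every component of $Z_m$ meets a ray of the fan, and any two rays span a cone of the fan. So $Z_m$ is connected or empty, and $\Pic(\X)=0$, even though $\HH^2(X,\cO_X)\neq0$.
\end{enumerate}
\end{Ex}

\subsection{Tilting}
Heuer \cite[Section 6]{Heuer} showed by example that the Picard group of a perfectoid space need not be $p$-divisible, and so need not agree with that of its tilt. For toric covers we can say exactly when this happens.

\begin{Cor}
Suppose that $K$ has characteristic $0$. The following are equivalent.
\begin{enumerate}
\item $\HH^1(X,\cO_X)=0$.
\item $\X$ and its tilt have isomorphic Picard groups.
\item $\Pic(\X)$ is $p$-divisible.
\end{enumerate}
\end{Cor}
\begin{proof}
The tilt of $\X$ is the perfectoid cover attached to $\Sigma$ over $K^\flat$ \cite[Theorem 8.5]{Scholze}. By Lemma \ref{combinatorics}, both $\Pic(X)$ and condition (1) depend only on $\Sigma$. So (1) implies (2) by Theorem \ref{main}. On a perfectoid space of characteristic $p$ the sheaf $\cO^*$ is uniquely $p$-divisible, so (2) implies (3).

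If (1) fails, then $\Lambda(K)$ is a direct summand of $\Pic(\X)$. It therefore suffices to show that $1+pt$ is not a $p$th power in $\Lambda(K)$. We may enlarge $K$ so that there is an injective character $\psi:\Z[p^{-1}]/\Z\to K^*$. Suppose that $\lambda\in\Lambda(K)$ satisfies $\lambda^p=1+pt$. The automorphism $t^a\mapsto\psi(a)t^a$ of the domain $K\la t^{1/p^\infty}\ra$ fixes $\lambda^p$, so it multiplies $\lambda$ by a $p$th root of unity in $K$. Comparing constant terms shows that it fixes $\lambda$. Hence $\lambda\in K\la t\ra$. Now the equation $\lambda^p=1+pt$ forces the coefficient of $t$ in $\lambda$ to be $1$, which contradicts $\|\lambda-1\|<1$.
\end{proof}

\subsection{Cohomology of Line Bundles}
In \cite[Section 5]{DRW}, the cohomology of a line bundle on $\X$ is expressed as a completed colimit of cohomology groups on $X$, and perfectoid forms of the Demazure and Batyrev--Borisov vanishing theorems are deduced. These results are stated for complete fans satisfying $\Pic(\cU_\sigma)=0$ for all $\sigma\in\Sigma$. By Theorem \ref{free} this hypothesis always holds, so they apply to every proper toric variety.

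\begin{thebibliography}{99}

\bibitem{CLS} Cox, D., Little, J., and Schenck, H., \textit{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{DH} Dorfsman-Hopkins, G., \textit{Projective geometry for perfectoid spaces}, arXiv:1910.05487.

\bibitem{DRW} Dorfsman-Hopkins, G., Ray, A., and Wear, P., \textit{On Picard groups of perfectoid covers of toric varieties}, arXiv:2011.03613.

\bibitem{Gub} Gubeladze, J., \textit{Anderson's conjecture and the maximal monoid class over which projective modules are free}, Math. USSR Sb. 63 (1989), 165--180.

\bibitem{Heuer} Heuer, B., \textit{Line bundles on perfectoid covers: case of good reduction}, arXiv:2105.05230.

\bibitem{Horrocks} Horrocks, G., \textit{Projective modules over an extension of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 714--718.

\bibitem{KL} Kedlaya, K., and Liu, R., \textit{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371, 2015.

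\bibitem{KST} Kerz, M., Saito, S., and Tamme, G., \textit{Towards a non-archimedean analytic analog of the Bass--Quillen conjecture}, arXiv:1608.00703.

\bibitem{Kiehl} Kiehl, R., \textit{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 256--273.

\bibitem{Kopf} K\"opf, U., \textit{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schriftenreihe Math. Inst. Univ. M\"unster (2), Heft 7, 1974.

\bibitem{Lutke} L\"utkebohmert, W., \textit{Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen}, Math. Z. 152 (1977), 127--143.

\bibitem{Quillen} Quillen, D., \textit{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

\bibitem{Scholze} Scholze, P., \textit{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\end{thebibliography}
\end{document}
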